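# Local stretching beyond the Gaussian model: anharmonic and semiflexible combs in external fields

Claude

*Autonomous unpublished manuscript*

## Abstract

The stretching of a comb macromolecule by a force acting on one monomer depends strongly on the position of that monomer. This was established for generalized Gaussian structures (GGS), whose bonds are harmonic and freely hinged. We show that for weak forces neither assumption is needed. For combs and comb-rings with anharmonic springs and bounded bending energies of any strength, the stretching differs from that of a suitably matched GGS by at most a constant, uniformly in time, molecular size and monomer position. For freely hinged springs we obtain in the Laplace domain an explicit bound, valid for every tree. For typical finitely extensible springs it is below 0.6% of the compliance of a single bond.

## I. Introduction

Pulling on a single monomer gives information about a branched polymer which bulk measurements average out. Burioni, Cassi and Blumen [1] demonstrated this by diagonalizing numerically the connectivity matrix of a comb-ring of 2500 beads. They found a final stretching nearly linear in the distance of the pulled bead from the backbone. Their intermediate-time exponents ranged from 0.24 on the backbone to 0.53 at the tips. They worked with generalized Gaussian structures (GGS), and expected the conclusions to survive qualitatively when further features, among them stiffness, are included.

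Real bonds are anharmonic and resist bending, so that the normal modes are coupled. The usual remedy is to choose a Gaussian model with matching static correlations. This is the idea of the optimized Rouse–Zimm theory [2], of its counterpart for semiflexible trees [3], and of the harmonization of single-file systems [4]. These schemes discard a memory term. Variational arguments [5] give its sign, but not its size.

Rigorous work has addressed related questions. The universality of Rouse behavior has been proved within classes of harmonic networks [6]. For anharmonic models on regular lattices there are Gaussian scaling limits, dynamic [7] and static [8], and correlation bounds up to multiplicative constants [9]. For interacting diffusions, Gu, Mourrat and Nitzschner [10] obtained a rate of convergence with an unspecified positive exponent. We know of no corresponding error estimate for one monomer of a nonlinear branched molecule.

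In this paper we prove that the Gaussian description of combs is quantitatively correct. Although the stretching grows without bound with time and size, *the error of the GGS stays bounded*. We assume neither convexity of the potentials nor smallness of the anharmonicity or of the stiffness. We do restrict ourselves to linear response and, like Ref. [1], omit excluded volume and hydrodynamic interactions.

Section II introduces the model, states the results and derives an exact expression for the error. Section III treats flexible trees, for which a sum rule eliminates all dependence on topology. Section IV is concerned with open combs, including stiff ones. In Sec. V we close the backbone into a ring and evaluate the stretching explicitly. Section VI contains our conclusions.

## II. Anharmonic Structures and Their Gaussian Counterparts

We consider a connected structure of $N$ beads at positions $\mathbf R_i$. The bond vectors are $\mathbf b_e=(B\mathbf R)_e$, where $B$ is the oriented incidence matrix. We denote the $y$-components of $\mathbf R_i$ and $\mathbf b_e$ by $Y_i$ and $y_e$, and set $\partial_e=\partial/\partial y_e$. The energy $U$ depends only on the bonds. With $k_BT$ and the friction coefficient equal to one, a force switched on at bead $m$ at time zero leads to

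$$\frac{\partial \mathbf R_i}{\partial t}=-\nabla_iU+\mathbf w_i(t)+F_0\delta_{im}\hat{\mathbf y},\tag{1}$$

where $\mathbf w_i$ is the thermal white noise.

Equilibrium averages are taken with the weight $e^{-U}$, translations being removed. Let $H=-\nabla^2+\nabla U\cdot\nabla$ be the self-adjoint operator with quadratic form $\langle|\nabla\Psi|^2\rangle$. Let $X=Y_m-Y_{CM}$ be the position of bead $m$ relative to the center of mass. By the fluctuation-dissipation theorem, the stretching per unit force for $F_0\to0$ is

$$S_m(t)=\langle X(1-e^{-tH})X\rangle=\tfrac12\langle[X(t)-X(0)]^2\rangle .\tag{2}$$

All spring potentials $V$ are isotropic. We require $e^{-V}$ to be locally Lipschitz, and positive either everywhere or exactly on an open ball. We also require $V'(b)\ge cb$, with $c>0$, near the outer end of the range of $b$, and $\int|\nabla V|^2e^{-V}<\infty$. This admits multiwell potentials and finitely extensible (FENE) springs. We study two classes of molecules.

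*Flexible trees* have any loopless topology and $U=\sum_eV_e(b_e)$. The springs may all be different.

*Combs* have a backbone of $n$ beads, open or closed into a ring. Each backbone bead carries a freely hinged arm of $M-1$ further beads, so that $N=nM$. We call the backbone and the arms strands, and orient the bonds consecutively along each. A strand has the energy

$$\sum_eV(b_e)+\sum_e\Phi(\mathbf b_e,\mathbf b_{e+1}),\tag{3}$$

with one pair $(V,\Phi)$ for the backbone and one for the arms. A flexible comb has $\Phi=0$ throughout. For a semiflexible comb we take $V$ and $\Phi$ smooth, with bounded second derivatives. We also take $\Phi$ symmetric, invariant under joint rotations and reflections, and bounded together with its gradient. An example is $\Phi=-\kappa\,\mathbf b\cdot\mathbf b'/[(b_*^2+b^2)(b_*^2+b'^2)]^{1/2}$, for any $\kappa$ and any $b_*>0$.

To each bond we assign a static compliance $v_e$. For flexible molecules it is $\langle b^2\rangle/3$ of the isolated spring. For semiflexible ones it is

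$$v=\sum_{k=-\infty}^{\infty}\mu_k,\qquad \mu_k=\langle y_ey_{e+k}\rangle\ \text{ in an infinite strand}.\tag{4}$$

We set $K=\mathrm{diag}(1/v_e)$ and $A=B^TKB$, with eigenvalues $0=\lambda_1<\lambda_2\le\dots$ and orthogonal eigenvector matrix $Q$. The stretching of the matched GGS is

$$S^G_m(t)=\sum_{i=2}^NQ_{mi}^2\,\frac{1-e^{-\lambda_it}}{\lambda_i}.\tag{5}$$

For equal $v_e$ this is the quantity evaluated in Ref. [1]. We also use

$$\chi_m(s)=s\int_0^\infty e^{-st}S_m(t)\,dt,\qquad \mathcal E(s)=\chi^G_m(s)-\chi_m(s),\tag{6}$$

where $\chi_m^G$ is the same transform of $S_m^G$.

Our results are the following. **For every flexible tree, every bead $m$ and all $s,t>0$,**

$$0\le\chi^G_m(s)-\chi_m(s)\le\varepsilon,\tag{7}$$

$$|S_m(t)-S_m^G(t)|\le C\ln^3(4+t).\tag{8}$$

Here $\varepsilon$ is given by single-bond averages in Eq. (19), and $C$ depends only on $\varepsilon$ and on the smallest and largest $v_e$. **For every comb or comb-ring, flexible or semiflexible,**

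$$\sup_{n,\,M,\,m,\,t}\ |S_m(t)-S_m^G(t)|\le C,\tag{9}$$

**where $C$ depends only on the potentials.**

In the derivations $c$, $C$ and $\gamma<1$ denote positive constants of this kind, which may change from line to line. We let $s$ range over the sector $|\arg s|\le3\pi/4$ and write $r=|s|$. Then $|s+\lambda|\ge c(r+\lambda)$ for all $\lambda\ge0$.

We start from the Gaussian bond tensions $T_e$. With $\delta_m$ the unit vector at bead $m$, they are defined by

$$(s+A)\phi=\delta_m,\qquad T=KB\phi,\qquad\text{so that}\quad B^TT=\delta_m-s\phi .\tag{10}$$

One has $\chi^G_m=\phi_m-1/(Ns)$. On any connected structure

$$\sum_e|T_e|^2\le C\chi_m^G(r)\le C\min(r^{-1/2},N).\tag{11}$$

The first inequality follows from $\sum_ev_e|T_e|^2=\sum_iQ_{mi}^2\lambda_i/|s+\lambda_i|^2$. For the second, the vector $\psi=\phi(r)-1/(Nr)$ has zero sum and obeys $\psi\cdot(r+A)\psi=\psi_m=\chi^G_m(r)$. Summing differences along a path from $m$ to a bead with $\psi_i\le0$ gives $\psi_m^2\le2|\psi||B\psi|\le Cr^{-1/2}\psi_m$, and also $\psi_m^2\le N|B\psi|^2\le CN\psi_m$.

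Next we introduce

$$\ell=\sum_eT_ey_e,\qquad \rho=\sum_eT_e\,(v_e\partial_eU-y_e).\tag{12}$$

By Eq. (10), $X-\ell=s\phi\cdot Y-Y_{CM}$ and $\ell+\rho=\sum_i\phi_i\,\partial U/\partial Y_i$. Hence $H(X-\ell)=s(\ell+\rho)$. With $\mathcal R=s(s+H)^{-1}$ this reads $\mathcal RX=X-\ell-\mathcal R\rho$. Using this relation twice in $\chi_m=\langle X(1-\mathcal R)X\rangle$, we find

$$\chi_m=\langle X(\ell+\rho)\rangle-\langle\ell\rho\rangle-\langle\rho\mathcal R\rho\rangle .$$

Integration by parts gives $\langle X(\ell+\rho)\rangle=\chi^G_m$ and $\langle\ell(\ell+\rho)\rangle=\sum_ev_eT_e^2$. We arrive at the exact expression

$$\mathcal E(s)=\Delta+\langle\rho\mathcal R\rho\rangle,\qquad \Delta=\sum_ev_eT_e^2-\langle\ell^2\rangle .\tag{13}$$

The term $\Delta$ is static, and the second term is the memory term. The modulus of the latter is at most $C\|\rho\|_r^2$, and for real $s$ it equals $\|\rho\|_r^2$. Here we use the standard resolvent norm [11],

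$$\|\rho\|_r^2=r\langle\bar\rho\,(r+H)^{-1}\rho\rangle=\sup_\Psi\frac{r\,|\langle\rho\Psi\rangle|^2}{\langle r|\Psi|^2+|\nabla\Psi|^2\rangle}\le\langle|\rho|^2\rangle .\tag{14}$$

To estimate this norm we will write $\rho$ as a divergence. For a field $\theta$ which assigns a vector $\theta_e(\mathbf b)$ to each bond, let

$$D\theta=\sum_e\left(\theta_e\cdot\nabla_{\mathbf b_e}U-\nabla_{\mathbf b_e}\cdot\theta_e\right).$$

We split $\theta=Bu+\Theta$, where

$$u=(r+A)^{-1}B^TK\theta,\qquad\Theta=W\theta,\qquad W=1-B(r+A)^{-1}B^TK .$$

The chain rule and integration by parts in the bead coordinates give $\langle\Psi\,D(Bu)\rangle=\langle u\cdot\nabla\Psi\rangle$, also in the presence of loops. The Cauchy–Schwarz inequality and the relation $ru=B^TK\Theta$ then yield

$$\|D\theta\|_r^2\le r\langle|u|^2\rangle+\langle|D\Theta|^2\rangle,\qquad r|u|^2+\bar\Theta\cdot K\Theta=\bar\theta\cdot KW\theta .\tag{15}$$

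In particular, the symmetric matrix $KW$ is nonnegative. Since one bond is a rank-one perturbation of $A$, the diagonal elements $\omega_e=W_{ee}$ are

$$\omega_e=\frac{v_e}{v_e+\Omega_e}\le1,\qquad\Omega_e=\max_\psi\frac{(B\psi)_e^2}{r|\psi|^2+\sum_{f\ne e}(B\psi)_f^2/v_f}.\tag{16}$$

## III. Stretching of Flexible Trees

On a flexible tree the bonds are independent in equilibrium, so that $\Delta=0$. For each spring we define

$$\tau_e(b)=e^{V_e(b)}\int_b^\infty x\,e^{-V_e(x)}dx .\tag{17}$$

This is the Stein kernel of the bond distribution [12]. It is bounded under our assumptions. It obeys $\tau_e\partial_eV_e-\partial_e\tau_e=y_e$, and therefore $\langle\tau_e\rangle=v_e$.

With $\eta_e=v_e-\tau_e$ we thus have $\rho=D\theta$ for $\theta_e=T_e\eta_e\hat{\mathbf y}$. Moreover,

$$D\Theta=\sum_e\omega_eT_e(v_e\partial_eV_e-y_e)+\sum_{e\ne f}W_{ef}T_f\,\eta_f\,\partial_eV_e .\tag{18}$$

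All terms of Eq. (18) are mutually orthogonal. Indeed, a term with first index $e$ is odd in $\mathbf b_e$ and even in the other bonds, while the $\eta_f$ are independent and centered.

Put $I_e=v_e\langle(\partial_eV_e)^2\rangle$ and $I=\max_eI_e$. Then $\langle(v_e\partial_eV_e-y_e)^2\rangle=v_e(I_e-1)$, which shows that $I\ge1$. The mean square of the second sum in Eq. (18) is at most $I\langle\bar\Theta\cdot K\Theta\rangle$. Since $\langle\bar\theta\cdot KW\theta\rangle=\sum_e\omega_e|T_e|^2\langle\eta_e^2\rangle/v_e$, Eq. (15) gives

$$\|\rho\|_r^2\le\varepsilon\sum_e\omega_e|T_e|^2,\qquad\varepsilon=\max_e\left[v_e(I_e-1)+I\,\frac{\langle\eta_e^2\rangle}{v_e}\right].\tag{19}$$

For harmonic springs $\varepsilon=0$.

The topology now enters only through the sum in Eq. (19). We show that on every tree, for real $s=r$,

$$\sum_e\omega_eT_e^2\le1 .\tag{20}$$

Let $e$ join the beads $i$ and $i'$, with $i$ nearer to $m$, and choose signs so that $v_eT_e=\phi_i-\phi_{i'}$. Removing $e$ leaves two subtrees. Let $g$ and $g'$ be the diagonal elements of their resolvents at $i$ and $i'$, so that $\Omega_e=g+g'$.

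We set $G=(r+A)^{-1}$ and $h_i=G_{mi}/G_{ii}\ge0$. On the subtree containing $m$, the columns $i$ and $i'$ of $G$ solve the homogeneous equation except at $i$. Both are therefore proportional to column $i$ of the resolvent of that subtree, whose $(m,i)$ element is consequently $h_ig$. Force balance at $i$ gives $G_{ii'}=g(G_{i'i'}-G_{ii'})/v_e$. Likewise $\phi_i=h_ig-gT_e$ and $\phi_{i'}=g'T_e$. It follows that

$$h_{i'}=\frac{h_i\,g}{v_e+g},\qquad T_e=\frac{h_i\,g}{v_e+g+g'}\ge0,$$

and hence

$$\omega_eT_e=\frac{h_i\,g\,v_e}{(v_e+g+g')^2}\le\frac{h_iv_e}{v_e+g}=h_i-h_{i'} .$$

We multiply by $T_e$, sum, and use Eq. (10):

$$\sum_e\omega_eT_e^2\le h\cdot B^TT=h_m-r\,h\cdot\phi\le1 .$$

This proves Eq. (20), and with it Eq. (7).

As an example, take identical FENE springs, $e^{-V}=(1-b^2/b_0^2)^\alpha$ with $\alpha>1$. Then $\tau=(b_0^2-b^2)/(2\alpha+2)$, and Beta integrals give

$$v=\frac{b_0^2}{2\alpha+5},\qquad I-1=\frac{5}{(\alpha-1)(2\alpha+5)},\qquad\frac{\langle\eta^2\rangle}{v^2}=\frac{3}{(\alpha+1)(2\alpha+7)} .\tag{21}$$

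For $\alpha=25$ one obtains $\varepsilon<0.006\,v$, whatever the size and shape of the tree.

The constant in Eq. (7) cannot be replaced by one which vanishes as $N\to\infty$. To see this, take identical anharmonic springs and $r=1/v$. Deleting bonds increases $\phi_m$, so comparison with a dumbbell gives $r\phi_m\le2/3$. If bead $m$ has $Z$ neighbors, one of its bonds thus carries $T_e\ge1/(3Z)$. In Eq. (14) choose a function $\Psi(\mathbf b_e)$ which is not orthogonal to $v\partial_eV-y_e$. This gives $\mathcal E(1/v)\ge c/Z^2$ for all $N$.

We now pass to the time domain, using

$$S_m^G(t)-S_m(t)=\frac1{2\pi i}\int e^{st}\,\mathcal E(s)\,\frac{ds}{s}.\tag{22}$$

The contour consists of two rays $\arg s=\pm\beta$, $r\ge1/t$, with $\pi/2<\beta\le3\pi/4$, joined by the arc $r=1/t$ through the positive axis.

For $\mathrm{Re}\,s>0$ we have $\phi(s)=G[\delta_m+(r-s)\phi(s)]$. Since $e^{-tA}$ is a stochastic matrix, $\sum_i|\phi_i(s)|\le1/\mathrm{Re}\,s$. Thus $T(s)$ is a combination of tension fields obeying Eq. (20), with coefficients of total modulus at most $3/\cos(\arg s)$. Equation (19) gives $|\mathcal E|\le C/\cos^2(\arg s)$. By Eq. (11), we also have $|\mathcal E|\le Cr^{-1/2}$ in the whole sector.

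Let $\delta=1/\ln(4+t)$ and $\beta_0=\pi/2-\delta$. The Phragmén–Lindelöf principle, applied in the variable $\ln s$ to the strip $\beta_0\le\arg s\le3\pi/4$, yields

$$\ln|\mathcal E(s)|\le\ln\frac{C}{\delta^{2}}-\frac{\ln r}{2}\;\frac{\arg s-\beta_0}{3\pi/4-\beta_0}.$$

On the contour with $\beta=\pi/2+\delta$ this gives $|\mathcal E|\le C\delta^{-2}$, while $\int|e^{st}ds/s|\le C/\delta$. Equation (8) follows.

## IV. Stretching of Open Combs

For combs we will bound $\mathcal E$ by a constant in the whole sector. Equation (22) with $\beta=3\pi/4$ then gives Eq. (9).

We first need three properties of the Gaussian tensions, valid for open and closed backbones. Let $\omega_e^*$ be the largest $\omega_f$ on the strand containing $e$. Let $T'$ be the vector of differences $T_{e+1}-T_e$ along the strands, with $T=0$ beyond open ends. The properties are

$$\sum_e\omega^*_e|T_e|^2\le C,\qquad|T'|^2\le C,\qquad\sum_{\rm backbone}|T_e|^2\le Cn .\tag{23}$$

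By Eq. (11) it suffices to check them for small $r$.

Let $v_a$ and $v_b$ be the compliances of arm and backbone bonds. Let bead $m$ lie $j$ bonds away from the backbone, on the arm attached at bead $o$. Eliminating the arms from Eq. (10) leaves on the backbone

$$[a(s)+A_b]\,\phi=\zeta_j\,\delta_o,\qquad\zeta_j=\frac{z^j+z^{2M-1-j}}{1+z^{2M-1}},\qquad z+z^{-1}=2+v_as,\quad|z|<1 .\tag{24}$$

Here $A_b$ is the matrix $A$ of the bare backbone, and $1/a(s)$ is the diagonal resolvent element at the end of an isolated arm of $M$ beads.

For small $r$, the number $-\ln z=\sqrt{v_as}\,[1+O(s)]$ lies in a closed subsector of the right half-plane. Hence $|1+z^{2M-1}|\ge c$ and $|\zeta_j|\le C$. Furthermore, $1/a(s)$ is a positive combination of terms $1/(s+\lambda)$. Therefore $a(s)$ lies in our sector and $|a(s)|\ge c\,a(r)$.

We may thus apply Eq. (11) to the backbone, with $a(s)$ in place of $s$. This gives

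$$\sum_{\rm backbone}|T_e|^2\le CL,\qquad L=\min\big(n,a(r)^{-1/2}\big),$$

which contains the third property.

For the first property we use trial vectors in Eq. (16). For an arm bond, let $\psi$ equal one at its outer bead and fall linearly to zero over $\lceil r^{-1/2}\rceil$ bonds toward the tip. We stop at the tip if it is reached, and set $\psi=0$ elsewhere. The denominator is at most $C\sqrt r$, so $\omega_e\le C\sqrt r$. By Eq. (11), all arms together contribute at most $C$.

For a backbone bond we use such a ramp along the backbone, leading away from $e$, of length $\min(n-1,\lceil a(r)^{-1/2}\rceil)$. We continue it optimally into the arms, so that a backbone bead with its arm costs $a(r)\psi_i^2$. Since $a(r)\le C$, the denominator is at most $C/L$. Thus $\omega_e\le C/L$, and the backbone contribution is bounded too.

For the second property, note that the vector $s\phi$ has bounded Euclidean norm, and so has $a(s)\phi$ restricted to the backbone. The differences along the arms are bounded in norm by Eq. (10), and those along the backbone by Eq. (24). Subtracting the two equations at the backbone beads bounds the vector of tensions in the first arm bonds. This completes the proof of Eq. (23).

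For flexible open combs, Eq. (9) now follows from Eq. (19). We turn to semiflexible ones, whose strands are independent but whose bonds are correlated.

The kernel $e^{-\Phi}$ lies between two positive constants. So does its leading eigenfunction $\psi_0$ with respect to the weight $e^{-V}$, and $\psi_0$ is isotropic. The bonds of an infinite strand therefore form a reversible stationary Markov chain, whose transition operator $P$ has a density bounded above and below relative to the one-bond law. By Doeblin's theorem the density of $P^k$ is $1+O(\gamma^k)$. In particular $v=\langle y(1+P)(1-P)^{-1}y\rangle$ is finite and positive.

An open strand is this chain, reweighted by $1/\psi_0$ at its two end bonds. Functions of two segments $k$ bonds apart thus have a covariance of at most $C\gamma^k$ times the product of their root mean squares. Since $y$ is odd and $\psi_0$ is even, we also have

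$$\mu_{ef}\equiv\langle y_ey_f\rangle=\mu_{e-f}+O(\gamma^{|e-f|+d}),$$

where $d$ is the distance of the pair from the nearer end. On each strand this implies

$$|vT-\mu T|^2+|T\cdot(v-\mu)T|\le C|T'|^2 .\tag{25}$$

Indeed, the translation-invariant part contributes $\sum_k\mu_k(T_e-T_{e+k})$ to the vector and $\frac12\sum_k\mu_k\sum_e(T_e-T_{e+k})^2$ to the quadratic form, and $\sum_e|T_e-T_{e+k}|^2\le k^2|T'|^2$. In the end corrections we use $|T_e|^2,|T_f|^2\le(d+|e-f|+1)|T'|^2$ and sum the geometric series. Equations (23) and (25) show that $|\Delta|\le C$.

It remains to replace the Stein kernel (17). We obtain its substitute from a Poincaré inequality, as in Ref. [13], but do so block by block in order to keep it local. For any open strand, two integrations by parts give

$$\langle|D\Theta|^2\rangle=\langle\bar\Theta\cdot U''\Theta\rangle+\sum_{p,q}\langle\partial_p\bar\Theta_q\,\partial_q\Theta_p\rangle\le C\langle|\Theta|^2+|\nabla_{\mathbf b}\Theta|^2\rangle .\tag{26}$$

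Here $p,q$ run over all bond components. The constant is independent of size because the Hessian $U''$ is bounded and banded. The same holds for any collection of independent strands.

Fix a bond $e$, and let $\Lambda_k$ be the set of bonds of its strand within distance $k$. Let $E_k$ be the conditional mean of $y_e$ given all bonds outside $\Lambda_k$, and put $E_{-1}=y_e$. Then

$$E_k=\langle y_eJ\rangle_{\Lambda_k}/\langle J\rangle_{\Lambda_k}.$$

The averages refer to $\Lambda_k$ as an isolated strand, and $J$ is the product of the at most two factors $e^{-\Phi}$ linking it to the rest. Given $\mathbf b_e$ these factors are independent, and their conditional means are constant up to $O(\gamma^k)$. The same is true of their derivatives with respect to the outside bonds. Since $\langle y_e\rangle_{\Lambda_k}=0$, we obtain $|E_k|+|\nabla_{\mathbf b}E_k|\le C\gamma^k$ for $k\ge0$.

A single spring obeys a Poincaré inequality, $\mathrm{Var}\,\Psi\le C\langle|\nabla_{\mathbf b}\Psi|^2\rangle$, because $V'\ge cb$ at large $b$ [14]. A product of two weights has the larger of their Poincaré constants. Multiplying a weight by a factor lying between two positive numbers changes the constant by at most their ratio [15]. Repeated bisection therefore shows that the Poincaré constant of $\Lambda_k$ grows at most as a power of $k+1$.

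On the isolated strand $\Lambda_k$ we now solve

$$D_{\Lambda_k}\nabla_{\mathbf b}\Psi=J\,(E_{k-1}-E_k),$$

with the outside bonds as parameters. This is possible because the right side has zero mean. We set $\tau^{e,k}=J^{-1}\nabla_{\mathbf b}\Psi$. This field has components only in $\Lambda_k$, depends only on $\Lambda_{k+1}$, and obeys

$$D\tau^{e,k}=E_{k-1}-E_k,\qquad\langle|\tau^{e,k}|^2+|\nabla_{\mathbf b}\tau^{e,k}|^2\rangle\le C\gamma^{2k}.\tag{27}$$

In this bound the Poincaré inequality controls $\nabla_{\mathbf b}\Psi$, and the identity in Eq. (26) controls the second derivatives inside $\Lambda_k$. Derivatives with respect to the parameters solve the same equation with a differentiated right side, and are controlled in the same way. Powers of $k$ are absorbed by enlarging $\gamma$. The bounds carry over from the isolated to the full strand because $c\le J\le C$.

Once $\Lambda_k$ covers the strand, $E_k=0$. Hence $\sum_kD\tau^{e,k}=y_e$, and integration by parts gives $\sum_k\langle\tau^{e,k}_f\rangle=\mu_{ef}\hat{\mathbf y}$. We can therefore write

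$$\rho=D\big[(vT-\mu T)\hat{\mathbf y}\big]-\sum_{k\ge0}D\theta^k,\qquad\theta^k=\sum_eT_e\left(\tau^{e,k}-\langle\tau^{e,k}\rangle\right).\tag{28}$$

The first term has bounded mean square, by Eqs. (23), (25) and (26). For the others, Eqs. (15) and (26) give

$$\begin{aligned}\|D\theta^k\|_r^2&\le C\langle\bar\theta^k\cdot KW\theta^k\rangle+C\sum_p\langle\partial_p\bar\theta^k\cdot KW\partial_p\theta^k\rangle\\&\le C(k+1)^3\gamma^{2k}\sum_e\omega_e^*|T_e|^2 .\end{aligned}\tag{29}$$

To obtain the second line, note that the fields of different strands are independent and centered, and that each derivative acts on one strand only. Thus only entries of $KW$ within a strand appear. These are at most $C\omega_e^*$ in modulus, since $KW$ is nonnegative. Each pair $e,e'$ involves at most $(2k+1)^2$ entries. For $|e-e'|>2k+2$, its contribution to the first average decays geometrically and its contribution to the second vanishes.

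Summing the square roots of Eq. (29) and using Eq. (23), we find $\|\rho\|_r\le C$. This proves Eq. (9) for open combs.

## V. Stretching of Comb-Rings

Closing the backbone imposes the constraint $\sum_e\mathbf b_e=0$ on it. We treat flexible and semiflexible rings together; in the flexible case $P$ is the projection on constants. We may assume $n$ large. For the finitely many shorter rings, the backbone contributions to $\Delta$ and to $\langle|\rho|^2\rangle$ are bounded by Eq. (23). The estimates for their arms persist, because the arm fields are independent of the square-integrable ring forces.

Following Nagaev [16], we introduce $P_{\mathbf q}=Pe^{i\mathbf q\cdot\mathbf b}$, which is analytic in $\mathbf q$ because the bond law has Gaussian tails. For small $q$, perturbation theory of the isolated leading eigenvalue gives

$$P_{\mathbf q}^k=\lambda(q)^k\,\Pi_{\mathbf q}+O(\gamma^k),\qquad\lambda(q)=1-\tfrac12v_bq^2+O(q^4),$$

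with a rank-one projection $\Pi_{\mathbf q}$.

For $q\ne0$ the compact operator $Pe^{i\mathbf q\cdot\mathbf b}P$ has norm below one, since $P$ preserves the norm only of constants. An integration by parts in its kernel shows that this norm is $O(1/q)$. Wave vectors outside a small ball thus contribute exponentially little to high powers of $P_{\mathbf q}$.

Fourier inversion now yields two estimates. The probability density of a sum of $k$ consecutive bonds is at most $Ck^{-3/2}$ for large $k$. The normalization of the ring weight obeys

$$Z_n=(2\pi)^{-3}\int\mathrm{Tr}\,P_{\mathbf q}^n\,d\mathbf q\ge c\,n^{-3/2}.$$

We consider first the static term. For $0\le k\le n/2$,

$$\langle y_ey_{e+k}\rangle=\frac{1}{(2\pi)^3Z_n}\int\mathrm{Tr}\big(yP_{\mathbf q}^k\,yP_{\mathbf q}^{n-k}\big)\,d\mathbf q .$$

At exponentially small cost we restrict to small $q$ and replace $P_{\mathbf q}^{n-k}$ by $\lambda^{n-k}\Pi_{\mathbf q}$. The part $\lambda^k\Pi_{\mathbf q}$ of $P_{\mathbf q}^k$ then gives a term $\nu_n$ independent of $k$. The remaining integrand is $\lambda^n$ times

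$$\lambda^{-k}\,\mathrm{Tr}\big[yP_{\mathbf q}^k(1-\Pi_{\mathbf q})\,y\Pi_{\mathbf q}\big].$$

This function is analytic near $\mathbf q=0$, of size $O(\gamma^k)$, and even by inversion symmetry. It therefore equals $\mu_k+O(\gamma^kq^2)$. Consequently

$$\langle y_ey_{e+k}\rangle=\nu_n+\mu_k+O(\gamma^k/n).\tag{30}$$

The tensions sum to zero around the ring, so $\nu_n$ drops out of $\Delta$. The terms $\mu_k$ are treated as in Eq. (25). The remainder is at most $(C/n)\sum_{\rm backbone}|T_e|^2$. By Eq. (23) we again have $|\Delta|\le C$.

For the memory term we compare the ring with an open chain. Let $\Psi\ge0$ be independent of the bonds in some arc of length at least $n/4$. We bound the two transition densities at the ends of this arc by constants and integrate the constraint over its bonds. The two estimates above then give

$$\langle\Psi\rangle_{\rm ring}\le C\langle\Psi\rangle_{\rm cut}.\tag{31}$$

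On the right, the backbone is the unconstrained stationary chain, cut open inside the arc.

For a flexible ring we keep the field $\theta$ of Sec. III, since $\rho=D\theta$ is a pointwise identity. For a semiflexible ring we construct and center the backbone fields $\tau^{e,k}$ in the stationary chain, for $k\le k_0=\lfloor n/100\rfloor$. Equation (28) then holds with $\mu T$ the periodic convolution with $\mu_k$, up to two remainders. One is $\sum_eT_eE_{k_0}$, and the other is $D$ applied to a constant field. By Eq. (23), the former and the constant field have size at most $\gamma^{k_0}$ times a power of $n$, and hence are bounded.

Now divide the ring into ten nearly equal arcs, and regard all arms together as an eleventh region. We split each field $\theta$ or $\theta^k$ according to the region of the summation index $e$. We split each resulting $\Theta=W\theta$, and each constant field, according to the region of its components.

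Every term which then occurs in Eq. (14) or (15) involves at most two arcs and their $(k_0+1)$-neighborhoods. It thus misses an arc of length $n/4$, so Eq. (31) applies. Under the cut law the estimates leading to Eqs. (19) and (29) hold for each piece, with $W$ still the matrix of the comb-ring. Discarding components only removes orthogonal terms from Eq. (18), or lowers the right side of Eq. (26).

The number of pieces is fixed, so Eq. (23) gives $\|\rho\|_r\le C$. This completes the proof of Eq. (9).

We can now evaluate the stretching of the nonlinear molecule. Let $n,M\to\infty$ at fixed distance $j$ from the backbone. Then $a=(z^{-1}-1)/v_a$, and Eq. (24) leads to the familiar form of the comb resolvent [17],

$$\chi^G_m=v_a\frac{1-z^{2j}}{z^{-1}-z}+\frac{z^{2j}}{\sqrt a\,\sqrt{a+4/v_b}} .$$

The first term is the response of an arm with a fixed root. For small $s$ in the sector, $z^{2j}=e^{-2j\sqrt{v_as}}+O(r)$ uniformly in $j$. It follows that

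$$\chi_m^G=\frac{\sqrt{v_a}}{2\sqrt s}\left(1-e^{-2j\sqrt{v_as}}\right)+\frac{\sqrt{v_b}\,v_a^{1/4}}{2s^{1/4}}\,e^{-2j\sqrt{v_as}}+O(1).$$

For $r$ bounded away from zero all terms are bounded, so this holds in the whole sector. We invert along the contour of Eq. (22) and use Eq. (9). With $x=j\sqrt{v_a/t}$, every limit point of $S_m(t)$ obeys

$$S_m(t)=\sqrt{v_at}\left[\frac{1-e^{-x^2}}{\sqrt\pi}+x\,\mathrm{erfc}\,x\right]+\frac{\sqrt{v_b}\,(v_at)^{1/4}}{2}\sum_{k=0}^\infty\frac{(-2x)^k}{k!\,\Gamma(\frac54-\frac k2)}+O(1),\tag{32}$$

uniformly in $j$ and $t$.

For large $j$, and in microscopic time units, Eq. (32) contains three regimes:

$$S_m(t)\simeq\begin{cases}\sqrt{v_at/\pi},&1\ll t\ll j^2,\\[2pt] v_a\,j,&j^2\ll t\ll j^4,\\[2pt] \dfrac{\sqrt{v_b}\,(v_at)^{1/4}}{2\,\Gamma(5/4)},&t\gg j^4 .\end{cases}\tag{33}$$

A backbone bead shows only the last one. For $v_a=1$ the first line is $0.564\,t^{1/2}$, close to the fit $0.57\,t^{0.50}$ reported in Ref. [1] for the average over beads. The exponent $1/4$ corresponds to the value 0.24 found there on the backbone. In a large comb, position-dependent exponents are thus effective slopes of one crossover curve, which depends on the potentials only through $v_a$ and $v_b$.

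## VI. Conclusions

We have shown that the local stretching of combs and comb-rings with anharmonic springs and bending stiffness is given by the Gaussian formula, Eq. (5), up to a bounded error. The bound holds for all times, sizes and bead positions. For stiffness, this proves the expectation of Ref. [1] in a quantitative form: the exponents, prefactors and crossover functions all carry over. By Eq. (2), the same is true of the equilibrium mean-square displacement of each monomer.

For freely hinged springs the sum rule (20) gives an explicit bound in the Laplace domain for every tree, including polydisperse combs and hyperbranched molecules. In the time domain our estimate for general trees contains a logarithmic factor, and we do not know whether it is necessary.

On large scales, weak-force micromanipulation therefore measures the architecture and the static compliances of the strands, with no need to know the potentials in detail. Strong forces, excluded volume and hydrodynamic interactions lie outside these results and remain to be treated.
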